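\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\alb}{\mathrm{alb}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
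\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\title{On universal $0$-cycles of elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon S\rightarrow B$ be a complex projective elliptic surface with $\chi(\mo_S)>0$ and $g(B)>0$, whose Jacobian fibration is very general and whose multiple fibers, if any, lie over very general points. We show that $S$ admits a universal $0$-cycle if and only if $f$ has a section. More precisely, the least positive multiple of the identity of $\Alb(S)$ that lifts to a family of $0$-cycles is the index of $f$. This answers the existence question of Voisin for such surfaces, with no restriction on the numerical invariants or on the class of $S$ as a torsor.

As a consequence, for every $d$ there is a product of an elliptic curve and an elliptic surface which has torsion free cohomology and carries a Hodge class of order exactly $d$ modulo algebraic classes. We also obtain Zariski dense sets of elliptic surfaces over number fields without a universal $0$-cycle.
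\end{abstract}
\maketitle

\section{Introduction}

Varieties are defined over $\CC$ unless another field is specified.

For a smooth projective variety $X$, the Albanese map
\[
\alb\colon \CH_0(X)_{\hom}\rightarrow \Alb(X)
\]
is surjective, and one may ask for a right inverse that is given by an algebraic family. Following Voisin \cite{Voi22}, a \emph{universal $0$-cycle} on $X$ is a cycle $\Gamma\in \CH^{\dim X}(\Alb(X)\times X)$ such that $\alb(\Gamma_a-\Gamma_0)=a$ for all $a\in\Alb(X)$. If $X$ is a curve, a Poincar\'e divisor is such a cycle. In general, the integers $n$ for which one can achieve
\[
\alb(\Gamma_a-\Gamma_0)=na \quad \text{for all } a\in \Alb(X)
\]
form a nonzero ideal of $\ZZ$. We denote its positive generator by $u(X)$. It is a birational invariant, and a universal $0$-cycle exists exactly when $u(X)=1$. The first case to understand is that of surfaces.

\begin{question}[cf.~\cite{Voi22, CT24}]\label{q: univ}
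Which smooth projective surfaces admit a universal $0$-cycle?
\end{question}

Regular surfaces, ruled surfaces and abelian surfaces do, for obvious reasons. Voisin \cite{Voi22} showed that some surfaces do not. Colliot-Th\'el\`ene \cite{CT24} asked whether this can happen when $\CH_0$ is representable, and Alexandrou \cite{Ale26} produced a bielliptic example by a degeneration argument.

We study Question~\ref{q: univ} for relatively minimal projective elliptic surfaces $f\colon S\rightarrow B$ with
\[
\chi:=\chi(\mo_S)>0 \quad\text{and}\quad g:=g(B)>0.
\]
They have $p_g(S)>0$, so $\CH_0(S)$ is not representable, and $\Alb(S)=\Jac(B)$. Let $\ind(f)$ be the \emph{index} of $f$, that is, the greatest common divisor of the degrees of its multisections. It equals $1$ if and only if $f$ has a section. A section of $f$ yields a universal $0$-cycle. On the other hand, if $f$ has no multiple fibers, then $S$ is a deformation of a surface with a section, whatever the index is. Hence the topology of $S$ gives no obstruction in this case.

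Let $J\rightarrow B$ be the Jacobian fibration of $f$ and $j\colon B\rightarrow\PP^1$ its $j$-invariant. Let $\Delta\subset B$ be the set of points over which $J$ has a singular fiber, and $\Sigma\subset B$ the set of points over which $f$ has a multiple fiber. We call $J$ \emph{simple} if
\begin{itemize}[leftmargin=*]
\item all its singular fibers are of type $\mathrm{I}_1$, so that $\deg j=12\chi$;
\item $j$ has ramification index $3$ at every point over $0$, and $2$ at every point over $1728$;
\item over any other value, $j$ has at most one ramification point, of index $2$.
\end{itemize}
There are then $10\chi+2g-2$ branch values other than $0$ and $1728$, which we call the \emph{critical values}. A general Jacobian fibration with non-constant $j$-invariant is simple, and its critical values are local coordinates on the moduli space.

\begin{defn}\label{def: generic}
The fibration $f$ is \emph{generic} if one of the following holds:
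\begin{enumerate}[leftmargin=*]
\item[(A)] $j$ is constant, and the pointed curve $(B,\Delta\cup\Sigma)$ lies over the generic point of the moduli space $\cM_{g,r}$ over $\QQ(j)$, where $r=\#(\Delta\cup\Sigma)$;
\item[(B)] $J$ is simple, $\Sigma\cap\Delta=\emptyset$, and the critical values together with the values $j(b)$, $b\in\Sigma$, form an algebraically independent family over $\QQ$.
\end{enumerate}
\end{defn}

These conditions hold for a very general pair $(J,\Sigma)$ in the respective family. They put no constraint on the multiplicities of the fibers, or on the class of $S$ as a torsor under $J$. Our main theorem is the following.

\begin{thm}\label{thm: main}
If $f\colon S\rightarrow B$ is generic, then $u(S)=\ind(f)$. In particular, $S$ admits a universal $0$-cycle if and only if $f$ has a section.
\end{thm}

In terms of the integral Hodge conjecture, this gives

\begin{cor}\label{cor: Hodge}
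For all positive integers $g$, $\chi$ and $d$, there is an elliptic surface $S\rightarrow B$ with $g(B)=g$ and $\chi(\mo_S)=\chi$ such that $H^*(B\times S,\ZZ)$ is torsion free and $H^4(B\times S,\ZZ)$ contains a Hodge class of order exactly $d$ modulo algebraic classes.
\end{cor}

The proof compares $S$ with its Jacobian. Over $B^\circ:=B\setminus(\Delta\cup\Sigma)$, the surface $S$ is a twist of $J$ by torsion translations, so it is described by a representation
\[
\pi_1(B^\circ)\rightarrow (\QQ/\ZZ)^2\rtimes\SL_2(\ZZ).
\]
Suppose that a non-separating loop on $B$ acts as a translation of order $d$, and that this loop can be shrunk to a node in a degeneration of $f$. Then there is a cyclic cover of $B$ of degree $d$ which is ramified at the node, but becomes unramified on every curve mapping to $S$. This forces $d$ to divide $u(S)$ (Proposition~\ref{prop: obstruction}). The use of a nodal degeneration of the curve factor to obstruct $1$-cycles on a product goes back to Benoist and Ottem \cite{BO20}. Here the surface degenerates together with the curve.

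It remains to see that such loops detect the entire index, for every torsor. If $j$ is constant, this is a short argument on the topology of $B^\circ$ (Section~\ref{sec: const}). If $j$ is not constant, the loops at our disposal arise from collisions of two critical values. We produce enough of them by dragging a pair of branch points around $\PP^1$, a classical device in the theory of Hurwitz spaces (see for example \cite{GHS03}). If all these loops act trivially, the torsor descends to the moduli stack of elliptic curves, where it turns out to be trivial (Section~\ref{sec: nonconst}).

The obstruction also works in mixed characteristic. Specializing $p$-adically, in the manner of Totaro \cite{Tot13}, we obtain

\begin{thm}\label{thm: number}
Let $f\colon S\rightarrow B$ be generic of type \textup{(B)} and without a section. In the family $\cH$ of deformations of $f$ described in Section~\ref{sec: torsors}, the surfaces that are defined over $\overline\QQ$ and have no universal $0$-cycle are Zariski dense.
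\end{thm}

We do not determine $u(S)$ for every special member of these families, and we do not treat surfaces of general type.

\section{Degenerations of the base curve}\label{sec: degeneration}

Let $f\colon S\rightarrow B$ be a fibration of a smooth projective surface over an algebraically closed field of characteristic zero, such that $f_*\colon\Alb(S)\rightarrow\Jac(B)$ is an isomorphism. An irreducible curve in $B\times S$, with normalization $(p,h)\colon C\rightarrow B\times S$, induces the endomorphism $(f\circ h)_*\circ p^*$ of $\Jac(B)$. We extend this to $1$-cycles by linearity.

\begin{lem}\label{lem: cycle}
An integer $n$ is divisible by $u(S)$ if and only if some $1$-cycle on $B\times S$ induces the multiplication by $n$ on $\Jac(B)$. Consequently, $u(S)$ divides $\ind(f)$, and it does not change under extension of algebraically closed ground fields.
\end{lem}
\begin{proof}
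Given a cycle on $\Jac(B)\times S$, pull it back along an Abel--Jacobi map $B\rightarrow\Jac(B)$. Given a cycle on $B\times S$, compose it with a Poincar\'e divisor on $\Jac(B)\times B$. Both operations preserve the induced endomorphism, which proves the first assertion.

A multisection $h\colon C\rightarrow S$ of degree $n$, together with $p=f\circ h$, induces $p_*p^*=n$. Hence $u(S)$ divides $\ind(f)$. Finally, a cycle defined over a larger field can be spread out and specialized, and this does not change the induced endomorphism.
\end{proof}

Now let $R$ be a complete discrete valuation ring with algebraically closed residue field and with fraction field $K$ of characteristic zero. Let $d$ be a positive integer invertible in $R$. Let $\cC$ be a proper semistable curve over $R$, with smooth generic fiber $C$ and special fiber $C_0$. For a closed point $z\in C_0$, we write
\[
F_z:=\Spec\big(\mo^h_{\cC,z}\otimes_R\overline K\big)
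\]
for the Milnor fiber, which is normal and connected. We need three standard facts; see \cite[Exp.~XIII, XV]{SGA7} and \cite[Section~9.7]{BLR90}.
\begin{enumerate}[leftmargin=*]
\item[(a)] The group $H^1(F_z,\mu_d)$ vanishes if $z$ is a smooth point of $C_0$. If $z$ is a node with local equation $xy=t$, where $t\in R$, then it is cyclic of order $d$, generated by the Kummer class of $x$.
\item[(b)] With coefficients in $\mu_d$, there is an exact sequence
\[
0\rightarrow H^1(C_0)\rightarrow H^1(C_{\overline K})\rightarrow\bigoplus_z H^1(F_z)\rightarrow H^2(C_0)\rightarrow H^2(C_{\overline K}).
\]
\item[(c)] The identity component of the N\'eron model of $\Jac(C)$ is $\Pic^0_{\cC/R}$. The subgroup $H^1(C_0,\mu_d)$ of $H^1(C_{\overline K},\mu_d)=\Jac(C)[d](\overline K)$ is the group of its $d$-torsion sections over $R$.
\end{enumerate}
We call the elements of $H^1(C_0,\mu_d)$ \emph{unramified}. By (c) and the N\'eron mapping property, a homomorphism between the Jacobians of two such curves sends unramified classes to unramified classes.

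\begin{prop}\label{prop: obstruction}
Let $\cB$ be a proper semistable curve over $R$ with smooth generic fiber $B$, whose special fiber is irreducible with exactly one node $o$. Let $f\colon S\rightarrow B$ be an elliptic surface over $K$ with $\chi(\mo_S)>0$. Suppose that the generic fiber of $f$ is induced by a torsor $P$ under $E[m]$, where $E$ is its Jacobian and $m$ is invertible in $R$. Assume that
\begin{enumerate}[leftmargin=*]
\item $E$ extends to an elliptic curve $\cE$ over $\mo^h_{\cB,o}$;
\item $P$ extends to a torsor on $F_o$, whose class in $H^1(F_o,\cE[m])$ has order $d$.
\end{enumerate}
Then $d$ divides $u(S_{\overline K})$.
\end{prop}
\begin{proof}
Since the special fiber of $\cB$ is integral, the last map in (b) is injective for $\cB$. Hence there is a class $\beta\in H^1(B_{\overline K},\mu_d)$ whose restriction generates $H^1(F_o,\mu_d)$.

Let $h\colon C\rightarrow S$ be a morphism from a smooth projective curve over $\overline K$, and put $\varphi=f\circ h$. After a finite extension of $K$, we may assume that $h$ is defined over $K$ and that $\varphi$ extends to a morphism $\cC\rightarrow\cB$ from a regular semistable model. We claim that $\varphi^*\beta$ is unramified. We may assume that $\varphi$ is not constant. By (a) and (b), it is enough to show that $\varphi^*\beta$ vanishes on $F_z$ for each node $z$ of $C_0$ that maps to $o$.

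The map $h$ gives a $K(C)$-point of the generic fiber of $f$. Therefore, over $K(C)$, the torsor $\varphi^*P$ is the torsor of $m$-division points of some $\sigma\in E(K(C))$. As $\mo^h_{\cC,z}$ is regular, $\sigma$ extends to a section of $\varphi^*\cE$ over this ring \cite[Section~8.4, Corollary~6]{BLR90}. The ring is strictly henselian, so the section is divisible by $m$. It follows that $\varphi^*P$ is trivial on $F_z$.

In terms of the generators in (a), the pull-back $H^1(F_o,\mu_m)\rightarrow H^1(F_z,\mu_m)$ is the multiplication by an integer $k$. Since $\cE[m]$ is constant, the same holds with coefficients in $\cE[m]$. By what we have just seen, $k$ kills a class of order $d$, so $d$ divides $k$. Thus $H^1(F_o,\mu_d)\rightarrow H^1(F_z,\mu_d)$ is zero, and the claim follows.

Let $n=u(S_{\overline K})$. By Lemma~\ref{lem: cycle}, there are curves $(p_i,h_i)\colon C_i\rightarrow B\times S$ and integers $n_i$ with $\sum_i n_i\,\varphi_{i*}p_i^*=n$, where $\varphi_i=f\circ h_i$. Passing to dual homomorphisms, we obtain
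\[
n\beta=\sum_i n_i\, p_{i*}\varphi_i^*\beta .
\]
After a finite extension of $K$, every term on the right is unramified. Hence $n\beta$ vanishes on $F_o$, and $d$ divides $n$.
\end{proof}

\section{Torsors under the Jacobian fibration}\label{sec: torsors}

From now on $f\colon S\rightarrow B$ is generic in the sense of Definition~\ref{def: generic}. Let $V$ be the local system on $B^\circ$ with stalks $H_1(J_b,\ZZ)$. Then $M:=V\otimes\QQ/\ZZ$ is the local system of torsion points of $J$. The monodromy of an $M$-torsor $P$ acts on a stalk by affine transformations, whose linear parts form the monodromy of $V$. For an integer $e$, we denote by $eP$ the push-out of $P$ along the multiplication by $e$.

\begin{lem}\label{lem: torsor}
There are an integer $m\geq3$ and a $J[m]$-torsor $P_m$ on $B^\circ$ that induces the generic fiber of $f$. The associated $M$-torsor $P$ has the following properties.
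\begin{enumerate}[leftmargin=*]
\item In case \textup{(B)}, the monodromy of $P$ around each point of $\Delta$ has a fixed point.
\item If $eP$ has a global section, then $\ind(f)$ divides $e$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L=\CC(B)$ and let $E$ be the generic fiber of $J$. The class of $S$ in $H^1(L,E)$ is torsion, so it comes from a class $P_m\in H^1(L,E[m])$ for some $m\geq 3$.

Let $b\notin\Sigma$, and let $L_b$ be the completion of $L$ at $b$. The fiber of $f$ over $b$ has a reduced component, so $S$ has an $L_b$-point. Hence the restriction of $P_m$ to $L_b$ comes from $E(L_b)/m$. If $J_b$ is smooth or of type $\mathrm{I}_1$, then $E(L_b)$ is an extension of $J_b(\CC)$, respectively $\CC^*$, by a divisible group. It is therefore divisible, and $P_m$ has an $L_b$-point. This shows that $P_m$ is unramified on $B^\circ$, and proves (1).

If $eP$ has a section, then $e$ kills the class of $S$. This means that the generic fiber of $f$ has an $L$-rational divisor class of degree $e$. Since the Brauer group of $L$ vanishes, the class contains a divisor defined over $L$. This proves (2).
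\end{proof}

We next describe the deformations of $f$ that we will use. In case (A), let $\cT$ be the moduli stack $\cM_{g,r}$ and let $k_0=\overline{\QQ(j)}$. In case (B), we call the critical values and the values $j(b)$, $b\in\Sigma$, the \emph{special values}. We let $\cT$ be the space of ordered configurations of that many distinct points in $\CC\setminus\{0,1728\}$, and put $k_0=\overline\QQ$.

A path in $\cT$ that starts at the point given by $f$ deforms the curve $B$, its marked points and the map $j$. The local systems $V$ and $P_m$ are carried along. The pair $(j,V)$ determines a Jacobian fibration, and $P_m$ determines a projective elliptic surface with this Jacobian. We call the result a \emph{deformation} of $f$, and keep the notation $B$, $V$, $P$ for it.

Since $m\geq3$, the Jacobian fibration is already determined by $j$ and $J[m]$. So all the data consist of finite covers with moving branch points. By the Riemann existence theorem, the deformations of $(B,j,J[m],P_m)$ are parametrized by a connected Hurwitz stack $\cH$, which is \'etale over $\cT$ with finite fibers, and is defined over $k_0$ together with its universal family. By genericity, $f$ lies over the generic point of $\cH$ over $k_0$. By Lemma~\ref{lem: cycle}, every geometric point over this generic point gives a surface with the same invariant $u$ as $S$.

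\begin{defn}\label{def: loop}
A \emph{vanishing loop} of a deformation of $f$ is a simple closed curve $\gamma\subset B^\circ$ which does not separate $B$ and along which $V$ has trivial monodromy. In case (B), we require in addition that $\gamma$ is the core of an annulus that is a connected component of $j^{-1}(D)$. Here $D\subset\CC\setminus\{0,1728\}$ is a topological disk containing exactly two special values, both of them critical.
\end{defn}

The monodromy of $P$ along a vanishing loop $\gamma$ is a translation. We denote its order by $d_\gamma$.

\begin{lem}\label{lem: divides}
For every vanishing loop $\gamma$ of every deformation of $f$, the order $d_\gamma$ divides $u(S)$.
\end{lem}
\begin{proof}
We construct an algebraic curve in $\cH$ that passes through a generic point and has a puncture at which $\gamma$ shrinks to a node.

In case (A), take a curve in $\overline{\cM}_{g,r}$ that passes through a generic point and through an irreducible curve with one node. The mapping class group acts transitively on isotopy classes of non-separating simple closed curves. Hence this curve has a lift to $\cH$ with a branch whose vanishing cycle, together with the local systems, is the given one.

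In case (B), perturb the special values so that they are algebraically independent. Let $b$ and $c$ be the two critical values in $D$. Keep all special values other than $c$ fixed, and let $c$ tend to $b$ inside $D$. The annulus has the equation $y^2=(j-b)(j-c)$, so it acquires a node, while the rest of $B$ remains smooth.

In both cases the limit curve is irreducible with one node, because $\gamma$ does not separate $B$. The monodromy of $V$ along $\gamma$ is trivial. So, after a finite base change, the Jacobian fibration near the node is constant in case (A), and is the pull-back of a smooth family over $D$ in case (B). The Milnor fiber at the node is the annulus with core $\gamma$, and the class of $P_m$ on it has order $d_\gamma$. Thus Proposition~\ref{prop: obstruction} applies over the completed local ring at the puncture. The geometric generic fiber lies over the generic point of $\cH$, so $d_\gamma$ divides $u(S)$.
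\end{proof}

Let $e$ be the least common multiple of all the orders $d_\gamma$, and put $Q:=eP$. By construction, $Q$ has the following property:
\begin{equation}\label{eq: star}
\parbox{0.82\textwidth}{the monodromy of $Q$ is trivial along every vanishing loop of every deformation of $f$.}
\end{equation}

\begin{cor}\label{cor: reduction}
If $Q$ has a global section, then $u(S)=\ind(f)=e$.
\end{cor}
\begin{proof}
We have $\ind(f)\mid e$ by Lemma~\ref{lem: torsor}, $e\mid u(S)$ by Lemma~\ref{lem: divides}, and $u(S)\mid\ind(f)$ by Lemma~\ref{lem: cycle}.
\end{proof}

\section{Elliptic surfaces with constant $j$-invariant}\label{sec: const}

This section settles case (A) of Theorem~\ref{thm: main}.

\begin{thm}\label{thm: A}
If $f$ is generic of type \textup{(A)}, then $u(S)=\ind(f)$.
\end{thm}
\begin{proof}
Let $\rho$ and $\hat\rho$ be the monodromy representations of $V$ and $Q$. The image of $\rho$ is a finite cyclic group, since $j$ is constant. It is nontrivial, since $\chi>0$.

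By a \emph{handle} we mean an embedded one-holed torus $T\subset B^\circ$. Let $k(T)$ be the order of $\rho(\pi_1(T))$. There is a basis $a,b$ of $\pi_1(T)$, represented by simple loops crossing once, such that $\rho(a)=1$. The classes $a$ and $ab^{k(T)}$ are both represented by non-separating simple closed curves in the kernel of $\rho$. By \eqref{eq: star}, we have $\hat\rho(a)=1$ and $\hat\rho(b)^{k(T)}=1$. Hence, for every handle $T$, the group $\hat\rho(\pi_1(T))$ is cyclic of order $k(T)$.

Choose $T$ with $k(T)$ maximal, and put the base point on its boundary. The group $\pi_1(B^\circ)$ is generated by $a$, $b$ and simple loops $c$ lying outside the interior of $T$. Given such a loop $c$, suitably oriented, slide one end of $a$ over $c$. This produces a handle $T'$ whose fundamental group is generated by $ca$ and $b$. The group $\hat\rho(\pi_1(T'))$ contains $\hat\rho(b)$ and $\hat\rho(c)$, and has order $k(T')\leq k(T)$. It follows that $\hat\rho(c)$ is a power of $\hat\rho(b)$.

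Thus the whole monodromy group of $Q$ is generated by $\hat\rho(b)$. Its linear part $\rho(b)$ is a nontrivial automorphism of an elliptic curve, so $\rho(b)-1$ is surjective on $(\QQ/\ZZ)^2$. Therefore $\hat\rho(b)$ has a fixed point, and we conclude by Corollary~\ref{cor: reduction}.
\end{proof}

\section{Elliptic surfaces with non-constant $j$-invariant}\label{sec: nonconst}

We now turn to case (B).

\begin{thm}\label{thm: B}
If $f$ is generic of type \textup{(B)}, then $u(S)=\ind(f)$.
\end{thm}

We first deform $f$ to a convenient position. For this we use Seiler's theorem (\cite{Sei88}; see also \cite[Chapter~I, Section~4]{FM94}): \emph{for fixed $g$ and $\chi>0$, the Jacobian elliptic surfaces with non-constant $j$-invariant form an irreducible family.} When $2\chi\geq g$, this is immediate from the Weierstrass equation and the Riemann--Roch theorem. It follows that the pairs $(J,\Sigma)$ with $J$ simple, with given $g$, $\chi$ and $\#\Sigma$, and with distinct special values in $\CC\setminus\{0,1728\}$, form a connected space. Hence $f$ has a deformation with any prescribed such pair.

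Let $J'\rightarrow B'$ be a simple Jacobian fibration with the same $\chi$ and with $g(B')=g-1$, and mark $\#\Sigma$ general points on $B'$. Let $a$ be a critical value of its $j$-invariant $j'$, and let $D$ be a small disk around $a$. The ramified component of $j'^{-1}(D)$ is a disk
\[
D'=\{y^2=j-a\},
\]
on which $J'$ is the pull-back of a smooth family over $D$. Choose two more points $b,c\in D$, with $c$ very close to $b$, and replace $D'$ by the one-holed torus
\[
T=\{y^2=(j-a)(j-b)(j-c)\},
\]
equipped with the pull-back of the same family. The result is a simple Jacobian fibration $J\rightarrow B$ with $g(B)=g$. This construction also gives the existence of $J'$, by induction on the genus. Indeed, over $\PP^1$ the Weierstrass fibrations depend on $10\chi-2$ moduli, so a general one has $10\chi-2$ distinct critical values and is simple.

We pass to a deformation of $f$ with this pair $(J,\Sigma)$. The loops in $T$ lying over arcs from $a$ to $b$ and from $b$ to $c$ are vanishing loops, and they generate $\pi_1(T)$. By \eqref{eq: star}, the local system $Q$ is constant on $T$. Extending $Q|_{B^\circ\setminus T}$ over $D'$, we obtain a torsor $Q'$ on the corresponding open subset $B'^\circ$ of $B'$. It suffices to show that $Q'$ has a global section.

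Let $U\subset\PP^1$ be the complement of $0$, $1728$, $\infty$ and the special values of $B'$, and put $\Pi=\pi_1(U,b)$. Let $p_1,\dots,p_N$, where $N=12\chi$, be the points of $B'$ over $b$, numbered so that $p_1,p_2\in D'$. Let $Q_i$ be the stalk of $Q'$ at $p_i$. The group $\Pi$ acts by parallel transport on
\[
X:=Q_1\sqcup\dots\sqcup Q_N .
\]
Each element permutes the sets $Q_i$ by affine bijections. Its \emph{linear part} is the corresponding action on $\bigsqcup_i H_1(J'_{p_i},\ZZ)$.

Let $\tau$ be the transformation of $X$ given by the loop around $a$ in $D$. It exchanges $Q_1$ and $Q_2$ by the parallel transport $\iota\colon Q_1\rightarrow Q_2$ in $D'$ and its inverse, and it is the identity on the other $Q_i$. We call the $\Pi$-conjugates of $\tau$ \emph{swaps}. The linear part of a swap of $Q_i$ and $Q_k$ is induced by one of the two isomorphisms of elliptic curves $J'_{p_i}\rightarrow J'_{p_k}$.

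\begin{lem}\label{lem: all pairs}
For all $i\neq k$, there is a swap of $Q_i$ and $Q_k$.
\end{lem}
\begin{proof}
Suppose that $j'$ factors as $B'\rightarrow B''\rightarrow\PP^1$, with the first map of degree at least $2$. Over a critical value, $j'$ has a single ramification point, of index $2$, and it is unramified over $\infty$. Hence $B''\rightarrow\PP^1$ is branched at most over $0$ and $1728$. It is then totally ramified over both points, so its degree divides $3$ and $2$, and equals $1$.

Thus $\Pi$ acts primitively on $\{p_1,\dots,p_N\}$. Its image contains a transposition, so it is the full symmetric group.
\end{proof}

\begin{lem}\label{lem: rigid}
Two swaps with the same linear part are equal.
\end{lem}
\begin{proof}
After conjugation, we may assume that the two swaps are $\tau$ and $w\tau w^{-1}$, with $w\in\Pi$.

The curve $B$ is obtained from $B'$ by cutting two slits over the short arc from $b$ to $c$, starting at $p_1$ and $p_2$, and gluing them crosswise. The torsor $Q$ is obtained from $Q'$ by gluing along the slits by means of $\iota$. Now move the pair of critical values $b,c$, keeping them close together, along a loop representing $w$. At the end of this deformation the slits start at $w(p_1)$ and $w(p_2)$. The torsor is glued by means of the swap $w\tau w^{-1}$, and the Jacobian fibration by means of its linear part.

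Since the linear parts of the two swaps agree, we have returned to the same Jacobian fibration $J\rightarrow B$. The new torsor is glued by some affine bijection $\iota'\colon Q_1\rightarrow Q_2$. The loop over the arc from $a$ to $b$ is again a vanishing loop. It runs from $p_1$ to $p_2$ in $D'$ and comes back through the slits, so the monodromy along it is $\iota'^{-1}\circ\iota$. By \eqref{eq: star}, we get $\iota'=\iota$, that is, $w\tau w^{-1}=\tau$.
\end{proof}

\begin{lem}\label{lem: descent}
The monodromy group of $Q'$ is contained in a group $H$ of affine transformations of $Q_1$ such that taking linear parts gives an isomorphism $H\cong\SL_2(\ZZ)$.
\end{lem}
\begin{proof}
For each $i\geq2$, choose a swap of $Q_1$ and $Q_i$ by Lemma~\ref{lem: all pairs}, and use it to identify $Q_i$ with $Q_1$. Then $X=Q_1\times\{1,\dots,N\}$, and the chosen swaps are the transpositions $(1\,i)$ of the second factor. Therefore all permutations of the second factor come from $\Pi$, and all transpositions $(i\,k)$ are swaps.

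By Lemma~\ref{lem: rigid}, there is at most one further swap for a given pair $i,k$. If it exists, it has the form
\[
(x,i)\mapsto(\theta x,k),\qquad (x,k)\mapsto(\theta^{-1}x,i),
\]
where $\theta$ is affine with linear part $-1$. Conjugating by permutations, we see that the same $\theta$ occurs for every ordered pair. In particular, $\theta=\theta^{-1}$. Put $\Theta=\{\id,\theta\}$ if there is such a swap, and $\Theta=\{\id\}$ otherwise.

Write the action of $w\in\Pi$ as $w(x,i)=(w_i x,w(i))$. Since conjugates of swaps are swaps, we have
\[
w_k\,\Theta\, w_i^{-1}\subset\Theta \quad\text{for all } i\neq k .
\]
It follows that the $w_i$ lie in the normalizer $\mathcal N$ of $\Theta$ in the affine group, and that they are all congruent modulo $\Theta$. So $w\mapsto w_1\Theta$ defines a homomorphism
\[
\psi\colon\Pi\rightarrow \mathcal N/\Theta .
\]

A loop around a special value acts as the identity on some $Q_i$, so it lies in the kernel of $\psi$. Let $s_0$ and $s_1$ be loops around $0$ and $1728$. Then $s_0^3$ and $s_1^2$ lift to small loops around points of $B'^\circ$, so they act trivially on $X$. Hence $\psi$ factors through
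\[
\langle s_0,s_1\mid s_0^3=s_1^2=1\rangle\cong\PSL_2(\ZZ).
\]
Taking linear parts modulo $\pm1$ turns $\psi$ into the projective monodromy of elliptic curves over the $j$-line, which is this isomorphism.

Let $H\subset \mathcal N$ be the preimage of $\psi(\Pi)$. It contains the monodromy group of $Q'$. An element of $H$ with linear part $\pm1$ lies in $\Theta$, so $H$ embeds into $\SL_2(\ZZ)$. Its image surjects onto $\PSL_2(\ZZ)$. Thus it contains an element of order $4$, hence $-1$, and it is the whole of $\SL_2(\ZZ)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: B}]
Let $H$ be as in Lemma~\ref{lem: descent}. By Lemma~\ref{lem: torsor}, the monodromy of $Q'$ around a fiber of type $\mathrm{I}_1$ is an element of $H$ with a fixed point in $Q_1$. In a suitable basis, it is conjugate in $H$ to both of the elements $h_1,h_2$ with linear parts
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}
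\quad\text{and}\quad
\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The fixed locus of $h_1$ is therefore a coset of $\QQ/\ZZ\oplus0$, and that of $h_2$ is a coset of $0\oplus\QQ/\ZZ$. These two cosets meet. Since $h_1$ and $h_2$ generate $H$, the group $H$ has a fixed point. Thus $Q'$ and $Q$ have global sections, and Corollary~\ref{cor: reduction} applies.
\end{proof}

Theorems~\ref{thm: A} and \ref{thm: B} together give Theorem~\ref{thm: main}. We end with the two applications stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor: Hodge}]
Let $J\rightarrow B$ be simple, with the given invariants and with algebraically independent critical values. Its Tate--Shafarevich group is isomorphic to $(\QQ/\ZZ)^{b_2(J)-\rho(J)}$, where $\rho(J)$ is the Picard number (see \cite[Chapter~I]{FM94}). The exponent is positive, because $p_g(J)=\chi+g-1>0$. An element of order $d$ gives a generic elliptic surface $f\colon S\rightarrow B$ without multiple fibers. Its index is $d$: the order of a torsor always divides its index, and the converse was shown in the proof of Lemma~\ref{lem: torsor}.

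We have $\pi_1(S)\cong\pi_1(B)$ by \cite[Chapter~II, Section~2]{FM94}, so the cohomology of $S$ and of $B\times S$ is torsion free. The inverse of $f_*$ defines a Hodge class
\[
\delta\in\Hom\big(H_1(B,\ZZ),H_1(S,\ZZ)\big)=H^1(B,\ZZ)\otimes H^3(S,\ZZ)\subset H^4(B\times S,\ZZ).
\]
A $1$-cycle on $B\times S$ induces the multiplication by $n$ on $\Jac(B)$ if and only if the corresponding K\"unneth component of its class is $n\delta$. The other two K\"unneth components are given by the push-forwards of the cycle to $B$ and to $S$, so they are algebraic. By Lemma~\ref{lem: cycle}, the class $n\delta$ is algebraic if and only if $u(S)$ divides $n$. Finally, $u(S)=d$ by Theorem~\ref{thm: main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: number}]
We have shown that $\ind(f)$ is the least common multiple of the orders $d_\gamma$. Hence some deformation of $f$ has a vanishing loop with $d:=d_\gamma>1$. Carry out the construction in the proof of Lemma~\ref{lem: divides}, but now perturb the fixed special values so that they are algebraic numbers. We obtain a family $\cB\rightarrow Y$ over a smooth irreducible curve, defined over $\overline\QQ$, whose fiber over a point $0\in Y$ is irreducible with one node $o$. Let $t$ be a local parameter at $0$, and let $xy=t^k$ be an \'etale local equation of $\cB$ at $o$.

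The Jacobian fibration extends to an elliptic curve $\cE$ over an \'etale neighborhood $W$ of $o$. The first cohomology of the complement of $\{t=0\}$ in the strict localization at $o$, with coefficients in $\mu_m$, is generated by the Kummer classes of $x$ and $t$. Extract an $m$-th root of $t$ and shrink $W$. Then, on $W\setminus\{t=0\}$, the torsor $P_m$ is isomorphic to the push-out of the Kummer torsor of $x$ along a homomorphism $\mu_m\rightarrow\cE[m]$ whose image has order $d$.

All these data spread out over a localization of the ring of integers of a number field. Fix a prime $\mathfrak p$ of this ring, not dividing $m$, at which $Y$ is smooth and the fiber over $0$ remains irreducible with one node. There are infinitely many points of $Y(\overline\QQ)\setminus\{0\}$ that reduce to $0$ at a place over $\mathfrak p$. For all but finitely many of them, the associated elliptic surface satisfies the hypotheses of Proposition~\ref{prop: obstruction} over the completed strict henselization at that place. Its invariant $u$ is therefore divisible by $d$, and by Lemma~\ref{lem: cycle} it has no universal $0$-cycle over $\CC$.

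These points are Zariski dense in $Y$. As the fixed special values range over the algebraic points of a small open set, the images of the curves $Y\setminus\{0\}$ have Zariski dense union in $\cH$. This completes the proof.
\end{proof}

\end{document}
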